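\documentclass[a4paper,oneside,11pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\TDiff}{\mathrm{TDiff}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\FSW}{\mathrm{FSW}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\del}{\partial}
\newcommand{\wt}{\widetilde}

\title[Diffeomorphisms of non-orientable 4-manifolds]{On finiteness of diffeomorphism groups of non-orientable 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

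\begin{document}

\begin{abstract}
Gauge theory shows that the finiteness theorems for diffeomorphism groups of high-dimensional manifolds fail for orientable 4-manifolds. We prove that they also fail for non-orientable 4-manifolds with the smallest possible fundamental group. Our results are:
(1) For all large even $n$, the classifying space of the Torelli diffeomorphism group of the standard $\RP^4\#n\CP^2$ has infinite-dimensional mod 2 homology in some degree.
(2) Some smooth manifold homeomorphic to $\RP^4\#32\CP^2$ either carries infinitely many smooth $s$-cobordisms, or has an infinite-rank group of mapping classes pseudo-isotopic to the identity.
(3) A formula computes the families Seiberg--Witten invariant after surgery along a family of null-homologous loops.
\end{abstract}

\maketitle

\section{Introduction}

A space is said to be of \emph{finite type} if it is weakly equivalent to a CW complex with finitely many cells in each dimension. Bustamante, Krannich and Kupers \cite{BKK} proved that $B\Diff(X)$ is of finite type, with finitely generated homotopy groups, whenever $X$ is a closed manifold of even dimension at least 6 with finite fundamental group. In these dimensions, the mapping classes acting trivially on the homology of the universal cover form a polycyclic-by-finite group, by surgery and pseudo-isotopy theory. So the classifying space of the corresponding Torelli diffeomorphism group is of finite type as well.

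Dimension 4 is different. Ruberman \cite{Rub98,Rub99} found simply-connected 4-manifolds with infinitely generated Torelli groups. Infinite generation has since been established for mapping class groups \cite{Bar,Kon24}, for homotopy groups \cite{AR} and for homology groups of moduli spaces \cite{Kon24}. To our knowledge, all counterexamples with finite fundamental group are orientable. This leads to the following question.

\begin{ques}\label{ques}
Do the high-dimensional finiteness theorems hold for closed non-orientable 4-manifolds with finite fundamental group, for instance with fundamental group $\Z/2$?
\end{ques}

The usual constructions give no answer. An exotic phenomenon placed in a non-orientable manifold appears twice in the orientation cover, once with each orientation, and the mirror copy kills the gauge-theoretic invariants. The classical exotic non-orientable manifolds \cite{CS,Kre84} are detected instead by stable invariants, which take finitely many values. We refer to Baykur \cite{Bay26} for a discussion of these points, and for his recent infinite families of smooth structures on certain non-orientable 4-manifolds. For fundamental group $\Z/2$, detecting smooth structures by the Seiberg--Witten invariant of the cover would require a simply-connected manifold with non-zero invariants for both orientations. We know of no such manifold.

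In this article we answer Question~\ref{ques} in the negative for Torelli diffeomorphism groups. We start from a manifold with a large fundamental group that is symplectic for both orientations, and kill that group by surgery on a single loop. The surgery destroys the Seiberg--Witten invariant. We show that the invariant reappears in any family that reverses the loop.

\subsection{Notations and definitions}

Let $X$ be a closed connected non-orientable smooth 4-manifold with $\pi_1(X)=\Z/2$, and fix an orientation of its double cover $\wt X$. Each diffeomorphism $f$ of $X$ has exactly one orientation-preserving lift $\wt f$. We define the \emph{Torelli diffeomorphism group} by
\[
\TDiff(X)=\{f\in\Diff(X)\mid \wt f^*=\id \text{ on } H^2(\wt X;\Z)\},
\]
and call $\pi_0(\TDiff(X))$ the \emph{Torelli group}. Coefficients are in $\Z$ unless indicated. If $H_1=0$, we identify a spin$^c$ structure with its first Chern class.

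\subsection{Failure of finiteness}

Our main result is:

\begin{thm}\label{thm: main}
There exists a smooth 4-manifold $N$, homeomorphic and stably diffeomorphic to $\RP^4\#32\CP^2$, with the following property. For every $k\geq1$, the group
\[
H_j\bigl(B\TDiff(N\#k(S^2\times S^2));\Z/2\bigr)
\]
is infinite-dimensional for some $j\leq 2k+1$.
\end{thm}

For $k=1$ the failure occurs in degree at most 3. For large $k$ we obtain standard manifolds:

\begin{cor}\label{cor: standard}
Let $X=\RP^4\#n\CP^2$ with its standard smooth structure, where $n$ is even and sufficiently large. Then $H_j(B\TDiff(X);\Z/2)$ is infinite-dimensional for some $j$. In particular, either the Torelli group of $X$ is not of type $FP_\infty$, or $\pi_i(\Diff(X))$ is infinitely generated for some $i\geq1$.
\end{cor}

\subsection{$s$-cobordisms and pseudo-isotopies}

Without stabilizing, our method gives information in the lowest degrees. The Whitehead group of $\Z/2$ is trivial, so in high dimensions every $h$-cobordism with this fundamental group is a product. There the mapping classes pseudo-isotopic to the identity form a finitely generated group. At least one of these facts fails badly in our setting:

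\begin{thm}\label{thm: dichotomy}
There exists a smooth 4-manifold $N'$ homeomorphic to $\RP^4\#32\CP^2$ for which at least one of the following holds:
\begin{itemize}
\item[(i)] There are infinitely many smooth $s$-cobordisms starting at $N'$, no two of which are diffeomorphic relative to $N'$.
\item[(ii)] The subgroup of $\pi_0(\Diff(N'))$ consisting of classes smoothly pseudo-isotopic to the identity has abelianization of infinite rank.
\end{itemize}
\end{thm}

\subsection{Other remarks}

\begin{rmk}
Our results have the following limits. We do not determine the degree $j$ in Theorem~\ref{thm: main}, and we prove nothing about the homology of $B\Diff(X)$ itself. We cannot decide which alternative of Theorem~\ref{thm: dichotomy} holds. In particular, we do not settle whether a closed non-orientable 4-manifold with fundamental group $\Z/2$ can have infinitely many smooth structures.
\end{rmk}

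\begin{rmk}
Our main tool is the surgery formula of Theorem~\ref{thm: surgery}. For loops lying in a ball, it reduces to a case of the gluing formula of Baraglia and Konno \cite{BK}. Formulas for homologically essential loops are due to Ozsv\'ath and Szab\'o \cite{OS} and, in families, to Qiu \cite{Qiu}, and we rely on the same analysis. We need a loop that is null-homologous but normally generates the fundamental group.
\end{rmk}

\noindent\textbf{Organization.}
Section~\ref{sec: FSW} reviews families Seiberg--Witten invariants and proves the surgery formula. Section~\ref{sec: construction} constructs our 4-manifolds and shows that they agree after one stabilization. Theorem~\ref{thm: main} and Corollary~\ref{cor: standard} are proven in Section~\ref{sec: main}, and Theorem~\ref{thm: dichotomy} in Section~\ref{sec: dichotomy}.

\section{Families Seiberg--Witten invariant and surgery}\label{sec: FSW}

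\subsection{Basics}

Let $Z$ be a closed oriented smooth 4-manifold with $H_1(Z)=0$. For a characteristic class $c\in H^2(Z)$, put
\[
d(c)=\tfrac14\bigl(c^2-2\chi(Z)-3\,\mathrm{sign}(Z)\bigr).
\]
Let $\Diff(Z,c)$ be the group of orientation-preserving diffeomorphisms fixing $c$. If $d(c)=-q$ and $b^+(Z)\geq q+2$, there is a characteristic class in $H^q(B\Diff(Z,c);\Z/2)$ \cite{Kon21}. Its value on a bundle $E$ over a closed $q$-manifold is the mod 2 count of the parameterized Seiberg--Witten moduli space. We denote it by $\FSW(E,c)$.

For $q=1$, mapping tori give a homomorphism $\FSW(-,c):\pi_0(\Diff(Z,c))\to\Z/2$. It lifts to $\Z$ on the classes acting trivially on $H^2(Z)$ \cite{Rub98,BK}.

We shall use two standard facts. First, by compactness, a given bundle has $\FSW(E,c)\neq0$ for only finitely many monodromy-invariant classes $c$. See \cite[Proposition 2.1]{KM}, whose proof works over any compact base. Second, if $Z$ is symplectic and $b^+(Z)\geq2$, then $\SW(Z,c_1(Z))=\pm1$ \cite{Tau}.

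The next lemma is the usual route to infinite generation; compare \cite{Rub99,Kon24} and \cite[Theorem 2.5]{KM}.

\begin{lem}\label{lem: infinite}
Let $c_1,c_2,\dots$ be distinct characteristic classes with $d(c_i)=-q$, where $b^+(Z)\geq q+2$. Let $\mathcal G$ be a topological group with a homomorphism to $\bigcap_i\Diff(Z,c_i)$. Suppose that there are $\mathcal G$-bundles $E_i$ over closed $q$-manifolds with $\FSW(E_i,c_i)=1$. Then $H_q(B\mathcal G;\Z/2)$ is infinite-dimensional.
\end{lem}

\begin{proof}
The characteristic classes define a linear map $H_q(B\mathcal G;\Z/2)\to\prod_i\Z/2$. The image of $[E_i]$ has finite support, and this support contains $i$. So the images span an infinite-dimensional space.
\end{proof}

\subsection{Surgery along a family of loops}

Let $M$ be a closed oriented smooth 4-manifold with $H_1(M)=0$ and $b^+(M)\geq2$. Let $E\to B$ be an oriented smooth $M$-bundle over a closed connected $q$-manifold. For $i=1,\dots,q$, let $U_i$ and $V_i$ be Euclidean vector bundles over $B$ of ranks 2 and 3. Suppose that we are given disjoint fiberwise embeddings
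\[
S(U_i)\times_B D(V_i)\hookrightarrow E.
\]
Replacing their images by $D(U_i)\times_B S(V_i)$ gives a bundle $E'$, whose fiber $M'$ is the result of surgery on $q$ loops in $M$.

The loops are null-homologous. Hence $H_1(M')=0$, $b^+(M')=b^+(M)+q$, and the belt spheres $S_i=\{0\}\times S^2$ are linearly independent in $H_2(M')$. A characteristic class $c\in H^2(M')$ vanishing on all $S_i$ agrees, away from the surgery regions, with a unique characteristic class $c_M\in H^2(M)$. We have $c^2=c_M^2$ and $d(c)=d(c_M)-q$.

\begin{thm}\label{thm: surgery}
Suppose that $c$ is monodromy-invariant and vanishes on all $S_i$, and that $d(c_M)=0$ and $c_M^2>0$. Then
\[
\FSW(E',c)=\SW(M,c_M)\cdot\langle w_1(U_1)\cdots w_1(U_q),[B]\rangle\quad\text{in }\Z/2.
\]
\end{thm}

We recall the gluing theorem used in the proof. The product metric on $S^1\times S^2$ has positive scalar curvature. In the torsion spin$^c$ structure, the solutions on $S^1\times S^2$ therefore form a Morse--Bott circle of flat connections, and every finite-energy trajectory is constant. Consider two cylindrical-end manifolds joined along such necks. Assume that the moduli space on one side is compact, irreducible and regular, that the one on the other side consists of unobstructed reducibles, and that their limit maps to the flat connections are transverse. Then, for long necks, the glued moduli space is regular and equals the fiber product of the two, with the pairs sorted by the spin$^c$ structure that they produce. See \cite[Chapter 4]{Nic} and the proof of \cite[Proposition 2.2]{OS}, and \cite{Qiu} for families. The statement is local in the base.

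\begin{proof}[Proof of Theorem~\ref{thm: surgery}]
Let $Z$ be the exterior of the loops in $M$, so that $H_1(Z)=0$. Give the fibers $Z$ metrics with product ends, and choose a small generic fiberwise perturbation supported away from the ends. Let $\pi:\mathcal M\to B$ be the parameterized moduli space of finite-energy solutions for the spin$^c$ structure $c|_Z$, with no condition on the flat limits.

For a solution $(A,\Phi)$, the form $\frac{i}{2\pi}F_{A^t}$ defines a class $c(A)\in H^2(Z,\del Z;\R)$ lifting $c|_Z$. All such lifts have square $c^2$. This bounds the energy, so $\mathcal M$ is compact. Since $c^2>0$ and the perturbation is small, there are no reducibles. Thus $\mathcal M$ is a closed manifold.

Give $S^1\times D^3$ a cylindrical-end metric of positive scalar curvature. Its solutions are the flat connections. They are unobstructed, and their limit map is a diffeomorphism onto the circle. Gluing in $q$ copies identifies a generic fiber of $\pi$ with a regular moduli space for $(M,c_M)$. Therefore
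\begin{equation}\label{eq: degree}
\dim\mathcal M=q,\qquad \deg\pi=\SW(M,c_M)\mod 2.
\end{equation}

Next we lift the limiting holonomy to a vector bundle. The class $c$ vanishes on each $D^2\times S^2$, so it has a unique lift $\bar c\in H^2(Z,\del Z)$ whose extension by zero is $c$. Since $H^1(Z)=0$, the coboundary $\delta:H^1(\del Z;\R)\to H^2(Z,\del Z;\R)$ is injective. Define $h(A)\in H^1(\del Z;\R)$ by
\[
c(A)=\bar c+2\delta h(A).
\]
The spaces $H^1(\del Z;\R)$ form the vector bundle $L=\bigoplus_i\det U_i$ over $B$. Because $c$ is monodromy-invariant, $h$ is a well-defined smooth section of $\pi^*L$. Its reduction modulo $H^1(\del Z;\Z)$ is the limit map.

Now consider $D^2\times S^2$. Give it the product of a round sphere and a rotationally symmetric disk of non-negative curvature with a cylindrical end. Let $\eta$ be a compactly supported rotationally symmetric 2-form on the disk, of integral 1. For a small $t_i\in\det U_i$, perturb the curvature equation so that for reducibles it reads $(\frac{i}{2\pi}F_{A^t})^+=2t_i\eta^+$. This is meaningful because reversing the orientation of $U_i$ changes the signs of both $t_i$ and $\eta$.

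By the Weitzenb\"ock formula, every solution on $D^2\times S^2$ is reducible and its Dirac operator is invertible. The intersection form is zero, so there are no $L^2$ harmonic 2-forms; also $b_1=0$. Hence there is exactly one solution up to gauge. It is unobstructed and satisfies $\frac{i}{2\pi}F_{A^t}=2t_i\eta$.

Let $t=(t_1,\dots,t_q)$ be a small section of $L$. We fix the sign of $\eta$ so that the curvature forms on the two sides together represent $c+2\delta(h(A)-t)$ on $M'$. The flat limits match exactly when $h(A)-t$ is integral. The map $H^1(\del Z)\to H^2(M')$ is injective, since its image is spanned by the duals of the $S_i$. So the glued spin$^c$ structure is $c$ exactly when $h(A)=t$.

By Sard's theorem, we may choose $t$ so that $h-\pi^*t$ is transverse to the zero section. The gluing theorem then identifies the moduli space of $(E',c)$ with the zero set of this section. Hence
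\[
\FSW(E',c)=\langle\pi^*w_q(L),[\mathcal M]\rangle=\deg\pi\cdot\langle w_1(U_1)\cdots w_1(U_q),[B]\rangle.
\]
Together with \eqref{eq: degree}, this completes the proof.
\end{proof}

\section{Construction of the 4-manifolds}\label{sec: construction}

\subsection{A block symplectic for both orientations}

The following block is a variant of the manifolds of Fintushel, Park and Stern \cite{FPS}. The way we kill its fundamental group follows Baldridge and Kirk \cite{BaK}.

\begin{lem}\label{lem: block}
There exist a closed orientable 4-manifold $A$ with $\chi(A)=8$ and a framed torus $F\subset A$ with the following properties. Here $A^\circ=A\setminus\nu F$, the loops $b,m\subset\del A^\circ$ are push-offs of a basis of $H_1(F)$, and $\mu$ is the meridian.
\begin{itemize}
\item[(i)] For any orientations of $A$ and $F$, some symplectic form on $A$ induces both.
\item[(ii)] Some embedded torus of square zero meets $F$ transversely in one point.
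\item[(iii)] $H_1(A^\circ)=0$, and $\pi_1(A^\circ)$ is normally generated by $b$.
\end{itemize}
\end{lem}

\begin{proof}
Let $P$ and $Q$ be closed surfaces of genus 2 and 3. Choose disjoint one-holed tori $P_1,P_2\subset P$ and $Q_1,Q_2,Q_3\subset Q$, which we call handles. In each handle $H$ choose curves $x_H,y_H$ meeting once. Primes denote disjoint parallel copies. Consider the five arrows
\[
P_1\to Q_1\to P_2\to Q_2\to P_1,\qquad P_2\to Q_3.
\]
To an arrow $H\to G$ we associate the tori $x_H\times x_G$ and $x_H'\times y_G$ in $P\times Q$, with the factors put in the appropriate order. Put $F=y_{P_1}\times x_{Q_3}$, and let $b$ be the push-off of $y_{P_1}$. These eleven tori are disjoint. They have dual tori $y_H'\times y_G'$, $y_H'\times x_G'$ and $x_{P_1}'\times y_{Q_3}'$, respectively. Each dual meets its own torus once and misses the other ten.

For each arrow, perform torus surgery on $x_H\times x_G$, killing the product of the meridian and the push-off of $x_G$. Do the same on $x'_H\times y_G$ with $y_G$. Call the result $A$. Then $\chi(A)=8$ and (ii) holds.

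All eleven tori are Lagrangian for both $\omega_P+\omega_Q$ and $\omega_P-\omega_Q$, and in both cases the Lagrangian framing is the product framing. So the surgeries are Luttinger surgeries for both forms \cite{ADK}. Hence $A$ is symplectic for both orientations, with $F$ Lagrangian. By (ii), $F$ is essential in real homology. Perturbing the forms as in \cite[Lemma 1.6]{Gom95} gives (i).

Each meridian is a commutator on the punctured dual torus. Every handle is the target of an arrow, so the surgeries kill all $x_G$ and $y_G$ in homology. Thus $H_1(A^\circ)=0$.

For a handle $H$, the loop $y_H'\times\{q\}$ misses the eleven tori unless $q$ lies in a certain subset of the other surface. This subset is a union of pairs $x_G\cup y_G$ and of single non-separating curves, lying in different handles. Its complement is therefore connected. So these loops define one free homotopy class $Y_H$ in $A^\circ$, and $b=Y_{P_1}$.

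Let $\Gamma=\pi_1(A^\circ)/\langle\!\langle b\rangle\!\rangle$. Suppose that $Y_H$ is trivial in $\Gamma$ and that $H\to G$. Both dual tori of this arrow contain a loop in the class $Y_H$, so both meridians are trivial in $\Gamma$. By the surgery relations, so are the push-offs of $x_G$ and $y_G$, and the latter is $Y_G$. Starting at $P_1$, this argument reaches all five arrows. Then $\mu$ is trivial too, because the dual of $F$ contains $Y_{Q_3}$. Hence $\Gamma$ is a quotient of $\pi_1(P\times Q)$ in which all $x_G$ and $y_G$ vanish, and $\Gamma=1$.
\end{proof}

\subsection{Symplectic manifolds with two symmetries}

Let $T^2=\R^2/\Z^2$ have coordinates $(u,v)$, and denote the coordinate circles by $b$ and $m$. On $S^2$ we use the longitude $\theta$ and the height $z$. Let $\iota$ be the reflection $z\mapsto-z$. Let $\rho(\theta,z)=(\theta+\varphi(z),z)$, where $\varphi$ is an even function that equals $0$ near $z=0$ and $\pi$ for $|z|\geq1/2$. Define commuting diffeomorphisms of $T^2\times S^2$ by
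\[
\sigma(u,v,p)=(u+\tfrac12,\,v,\,\iota p),\qquad r(u,v,p)=(-u,\,-v,\,\rho p).
\]
Then $\sigma$ is a free orientation-reversing involution, and $r$ is a symplectomorphism that is an involution over $|z|\geq1/2$.

Choose small disks $\Delta_1,\Delta_2,\Delta_3\subset\{z>1/2\}$ whose twelve images under $\rho$ and $\iota$ are disjoint. Let $K_g$ be the $(2,2g+1)$ torus knot for $g\geq0$, and let $E_g$ be its exterior. We make three replacements:
\begin{enumerate}
\item Replace $T^2\times\Delta_1$ by $A^\circ$, matching $(b,m,\del\Delta_1)$ with $(b,m,\mu)$.
\item Replace $T^2\times\Delta_2$ by $A^\circ$, matching $(b,m,\del\Delta_2)$ with $(b,m+\mu,\mu)$.
\item Replace $T^2\times\Delta_3$ by $S^1\times E_g$, matching $(b,m,\del\Delta_3)$ with the circle factor, the meridian and the longitude. This is knot surgery \cite{FS}.
\end{enumerate}
Transport these replacements to the other nine disks by $\sigma$ and $r$. We obtain a closed oriented manifold $M_g$, to which $\sigma$ and $r$ extend by permuting the pieces. We call the copies of $S^1\times E_g$ the \emph{knot pieces}.

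\begin{lem}\label{lem: M}
The manifold $M_g$ has an $r$-invariant symplectic form, which is the product form away from the twelve pieces. We have $H_1(M_g)=0$, $b^+(M_g)=31$ and $c_1(M_g)^2=128$. The group $\pi_1(M_g)$ is normally generated by $b$.
\end{lem}

\begin{proof}
Each replacement is a fiber sum with $A$ or with $S^1\times S^3_0(K_g)$. The map $\sigma$ reverses the orientations of the pieces. However, either orientation of a summand admits a symplectic form that is positive on the given oriented torus. For $A$ this is Lemma~\ref{lem: block}. The second summand is a surface bundle over $T^2$ in which the torus is a section, so Thurston's construction applies with either orientation of the fiber. Form the symplectic sum \cite{Gom95} at one disk in each of the six $\rho$-orbits, and transport it by $r$ to the other disk.

Killing $b$ kills the groups of the copies of $A^\circ$, and hence $m$. It then kills the groups of the knot pieces, and finally that of the punctured sphere. In the same way $H_1(A^\circ)=0$ gives $H_1(M_g)=0$. Lastly, $\chi(M_g)=8\cdot8=64$, and the signature vanishes because $\sigma$ reverses orientation. This gives $b^+$ and $c_1^2$.
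\end{proof}

\subsection{The non-orientable manifolds}

Let $\gamma\subset M_g$ be the loop $\{v=\theta=z=0\}$, which is parallel to $b$. In the normal coordinates $\xi=(v,\theta,z)$,
\[
\sigma(u,\xi)=(u+\tfrac12,\,\diag(1,1,-1)\xi),\qquad r(u,\xi)=(-u,\,\diag(-1,1,1)\xi).
\]
Let $R(u)$ be the rotation through $2\pi u$ in the first two coordinates. Set $w=e^{2\pi iu}$ and $\zeta=R(u)^{-1}\xi$. In these twisted coordinates on $\nu\gamma=S^1\times D^3$,
\begin{equation}\label{eq: local}
\sigma(w,\zeta)=(-w,-\zeta),\qquad r(w,\zeta)=(\bar w,\,\diag(-1,1,1)\zeta).
\end{equation}
Let $\Omega_g$ be the result of surgery on $\gamma$ with the framing $\zeta$. The formulas \eqref{eq: local} extend over $D^2\times S^2$, where $\sigma$ is still free. By Lemma~\ref{lem: M}, $\Omega_g$ is simply-connected. Thus
\[
N_g=\Omega_g/\sigma
\]
is a closed non-orientable 4-manifold with $\pi_1(N_g)=\Z/2$. The map $r$ descends to a diffeomorphism $r_g$ of $N_g$. Let $N^\circ\subset N_g$ be the complement of the two knot pieces. It does not depend on $g$.

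\begin{lem}\label{lem: topology}
The loops $b$ and $m$ are null-homotopic in $N^\circ$, and $N^\circ$ contains an immersed sphere with odd normal Euler number. Each $N_g$ is homeomorphic and stably diffeomorphic to $\RP^4\#32\CP^2$.
\end{lem}

\begin{proof}
The loop $b$ bounds a disk after the surgery. Let $W\subset N^\circ$ be the part lying over a disk in $\{z>1/2\}$ that contains $\Delta_1,\Delta_2$ and misses the other disks. Then $H_1(W)=0$, and $\pi_1(W)$ is normally generated by $b$. So $\pi_1(W)\to\pi_1(N^\circ)$ is trivial. In particular $m$ is null-homotopic.

We claim that $W$ is not spin. Otherwise both copies of $A^\circ$ inherit the unique spin structure of $A^\circ$. Let $\epsilon:H_1(\del A^\circ)\to\Z/2$ measure its difference from the translation-invariant spin structure on $T^3$. The loops $m$ over $\del\Delta_1$ and $\del\Delta_2$ are isotopic as framed loops, so $\epsilon(m)=\epsilon(m+\mu)$. But $\mu$ bounds the punctured dual torus, and its normal framing extends over this surface. Hence $\epsilon(\mu)=1$, a contradiction.

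It follows that $w_2$ is non-zero on some class in $H_2(W)$. This class lifts to the universal cover of $N^\circ$, so it is spherical in $N^\circ$. This gives the required sphere, and shows that $\Omega_g$ is not spin.

For closed non-orientable smooth 4-manifolds with fundamental group $\Z/2$ and non-spin double cover, $\chi$ and $w_1^4$ determine both the homeomorphism type and the stable diffeomorphism type \cite{HKT,Kre99}. We have $\chi(N_g)=33$. In $M_g/\sigma$, the class $w_1$ is dual to the hypersurface $\{z=0\}/\sigma$, whose normal bundle is pulled back from a circle. So $w_1^4(M_g/\sigma)=0$. The two pieces exchanged in passing to $N_g$ glue together to $S^4/{\pm1}$. Hence $N_g$ is cobordant to $(M_g/\sigma)\sqcup\RP^4$, and $w_1^4(N_g)=1$. These are the invariants of $\RP^4\#32\CP^2$.
\end{proof}

There is a homology equivalence $E_g\to E_0=S^1\times D^2$ that is the identity on the boundary and sends a fiber surface onto a meridian disk. Using it on each knot piece gives a \emph{collapse map}
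\[
p_g:N_g\to N_0,\qquad p_g\circ r_g=r_0\circ p_g.
\]
Its degree-one lift $\wt p_g:\Omega_g\to\Omega_0$ is a homology equivalence of simply-connected manifolds. So $p_g$ is a homotopy equivalence. From now on we identify $H^2(\Omega_g)$ with $H^2(\Omega_0)$ by $\wt p_g^{\,*}$.

\begin{lem}\label{lem: class}
There is an $r$-invariant characteristic class $c_g\in H^2(\Omega_g)$ that vanishes on the belt sphere and agrees with $c_1(M_g)$ outside the surgery region. The classes $c_g\in H^2(\Omega_0)$ are pairwise distinct.
\end{lem}

\begin{proof}
Choose a compatible almost complex structure $J$ on $M_g$ that is constant near $\gamma$, with $J\del_u=\del_v$ and $J\del_\theta=\del_z$. The section $\del_u\wedge\del_\theta$ trivializes $\det_{\mathbb C}TM_g$ on $\nu\gamma$. It defines a relative first Chern class on $M_g\setminus\nu\gamma$, and we let $c_g$ be its extension by zero. The set of such $J$ is contractible and $r$-invariant, and $r$ multiplies the section by $-1$. Hence $c_g$ is $r$-invariant.

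The trivialization determines a spin structure on $\del\nu\gamma$. The class $c_g$ is characteristic provided that this spin structure extends over $D^2\times S^2$. Along the circle direction, the frame $(\del_u,\del_\xi)$ lifts to a closed loop for this spin structure. The frame $(\del_u,\del_\zeta)$ differs from it by a full rotation, so it does not lift. This characterizes the spin structure on $S^1\times S^2$ that extends over $D^2\times S^2$.

Take a copy of the twelve-times punctured sphere $S^2$ that misses $\nu\gamma$. Cap it off by punctured dual tori in the copies of $A^\circ$, and by fiber surfaces in the four knot pieces. We get a closed surface $G_g$ with $(\wt p_g)_*[G_g]=[G_0]$. Along a fiber surface, $TM_g$ is the sum of the tangent bundle of the surface and a trivial line bundle. Thus each knot piece contributes $1-2g$ to the relative Chern number, instead of $1$. So $c_g(G_g)=c_0(G_0)-8g$, which proves the last assertion.
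\end{proof}

\subsection{One stabilization}

Knot surgery is known to be undone by one stabilization in the simply-connected case \cite{Akb,Auc,Bay18}. We need a non-orientable version with control on cohomology. We use Gompf's fishtail lemma \cite[Lemma 2.2]{Gom10}, which reads as follows.

Let $L$ be a framed torus in a 4-manifold, with meridian $\mu_L$, and let $\alpha\subset\del\nu L$ be the push-off of a primitive curve on $L$. Suppose that $\alpha$ bounds an embedded disk $D$ outside $\nu L$, whose framing is $\pm1$ relative to the product framing of $\del\nu L$. Then the torus surgeries killing $\mu_L\pm\alpha$ do not change the manifold. The diffeomorphism can be taken to be the identity outside a regular neighborhood of $\nu L\cup D$.

Fix $k\geq1$, and put $X_g=N_g\#k(S^2\times S^2)$, with the sums taken in $N^\circ$. The map $p_g$ extends by the identity to $X_g\to X_0$.

\begin{pro}\label{pro: stabilization}
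There is a diffeomorphism $\psi_g:X_g\to X_0$ with $\wt\psi_g^{\,*}=\wt p_g^{\,*}$ on $H^2(\wt X_0)$.
\end{pro}

\begin{proof}
Allow arbitrary knots in the two knot pieces. It suffices to treat one crossing change $K\rightsquigarrow K'$ in one piece. Let $X$ and $X'$ be the stabilized manifolds before and after the change. Let $\delta\subset E_K$ be the crossing circle, which is unknotted and has linking number zero with $K$. Then $X'$ is obtained from $X$ by surgery on $L=S^1\times\delta$, killing $\mu_L\pm\alpha$, where $\alpha$ is the Seifert longitude of $\delta$.

Let $\beta\subset N^\circ$ be a copy of $b$ with its product framing. By Lemma~\ref{lem: topology}, $\beta$ is isotopic in $N^\circ$ to a small circle. By sweeping the isotopy across the odd sphere if necessary, we may arrange that the resulting framing is untwisted. So we may regard one $S^2\times S^2$ summand as the result of surgery on $\beta$. The other summands play no role.

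Isotope $\beta$, avoiding $\nu L$, to $S^1\times\{x\}$ with $x$ in a slightly larger tubular neighborhood of $\delta$. Remove a small ball around $x$, and choose an arc with ends on its boundary that goes once around $\delta$ along a meridian. Cap off the annulus $S^1\times(\text{arc})$ with two parallel disks $D^2\times\{\mathrm{pt}\}$ from the surgery. This gives an embedded sphere $G\subset X\setminus\nu L$ with trivial normal bundle. It meets a radial collar of $\alpha$ in exactly one point.

The loop $\alpha$ is null-homotopic in $S^3\setminus\delta$. In the exterior of $K\cup\delta$, it is therefore a product of conjugates of meridians of $K$. These are null-homotopic by Lemma~\ref{lem: topology}. So the collar of $\alpha$ extends, outside the larger neighborhood of $L$, to an immersed disk. This disk meets $G$ once. By tubing it to the odd sphere and adding cusps, we make its relative normal Euler number equal to $1$. Now remove each double point by tubing into a parallel copy of $G$ (Norman's trick). This keeps the normal Euler number, and produces an embedded disk $D$ as in the fishtail lemma. We obtain a diffeomorphism $\psi:X\to X'$ that is the identity outside a neighborhood $\mathcal N$ of $\nu L\cup D$.

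It remains to compare cohomology. Both $\alpha$ and $\mu_L$ are null-homologous in $E_K$, and $S^1\times D^2$ is aspherical. So the collapse maps $p:X\to X_0$ and $p':X'\to X_0$ can be chosen, within their homotopy classes, to agree outside $\nu L$. Then $p$ and $p'\circ\psi$ agree outside $\mathcal N$.

The preimage $\wt{\mathcal N}\subset\wt X$ consists of two copies of $\mathcal N$. The group $H_2(\mathcal N)$ is generated by $L$, which is null-homologous in the knot piece. By Poincar\'e duality, $H^2(\wt X)\to H^2(\wt X\setminus\wt{\mathcal N})$ is injective. Hence the lifts of $p$ and $p'\circ\psi$ induce the same map on $H^2$. Induction on the number of crossing changes completes the proof.
\end{proof}

\section{Proof of non-finiteness}\label{sec: main}

We now combine the symmetry $r$ with families of small circles.

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Set $N=N_0$, $X=X_0$ and $q=2k+1$. By Lemma~\ref{lem: topology}, $N$ has the stated homeomorphism type and stable diffeomorphism type.

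The map $r$ fixes a point $(0,0,p)$ with $p$ close to the equator, outside $\nu\gamma$. By a $\sigma$-equivariant isotopy near this point and its image, we may assume that $r$ is the identity on a small ball and on its $\sigma$-image. Choose $k$ disjoint smaller balls inside the corresponding ball of $N^\circ$.

Identify each of these balls with a neighborhood of the unit ball in $\R^3\oplus\R$. A line $\ell\in\RP^2$ determines the unit circle in the plane $\ell^\perp\subset\R^3$, with normal space $\R\oplus\ell\oplus\R$. Surgery on this circle adds an $S^2\times S^2$ summand. Going around the non-trivial loop of $\RP^2$ reverses the circle and acts by $-1$ on the cohomology of the summand. Moreover $w_1(\ell^\perp)$ generates $H^1(\RP^2;\Z/2)$.

Let $B=S^1\times(\RP^2)^k$. Pull back the mapping torus of $r_g$ to $B$. In the $i$-th ball, perform surgery on the circle given by the $i$-th factor $\RP^2$. This produces a bundle $\mathcal E_g\to B$ with fiber $X_g$.

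The fiberwise orientation cover $\wt{\mathcal E}_g$ is obtained from an $M_g$-bundle by surgery on $q$ families of loops: $\gamma$, and two lifts of each small circle. Let $y,x_1,\dots,x_k\in H^1(B;\Z/2)$ be the generators coming from the factors. By \eqref{eq: local}, the plane bundle associated with $\gamma$ has $w_1=y$. Both lifts of the $i$-th small circle have $w_1=x_i$. Extend $c_g$ by zero over the new summands. By Lemmas~\ref{lem: M} and~\ref{lem: class}, Theorem~\ref{thm: surgery} applies. With Taubes's theorem it gives
\begin{equation}\label{eq: value}
\FSW(\wt{\mathcal E}_g,c_g)=\SW(M_g,c_1(M_g))\cdot\langle y\,x_1^2\cdots x_k^2,[B]\rangle=1.
\end{equation}

Use $\psi_g$ from Proposition~\ref{pro: stabilization} to regard $\mathcal E_g$ as a bundle with fiber $X$. The collapse maps commute with $r$ and are the identity on the balls. So the monodromy group $\Lambda\subset\mathrm{Aut}(H^2(\wt X))$ of $\wt{\mathcal E}_g$ does not depend on $g$. It is generated by $r^*$ and by $k$ sign changes on the new summands. Thus $\Lambda$ is a finitely generated abelian group, and it fixes every $c_g$.

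Let $\mathcal G\subset\Diff(X)$ be the preimage of $\Lambda$. It acts on $\wt X$ by the orientation-preserving lifts, and it contains the structure group of each $\mathcal E_g$. The classes $c_g$ are distinct, and $b^+(\wt X)=31+q$. By \eqref{eq: value} and Lemma~\ref{lem: infinite}, $H_q(B\mathcal G;\Z/2)$ is infinite-dimensional.

Finally, consider the fibration
\[
B\TDiff(X)\to B\mathcal G\to B\Lambda.
\]
The homology groups of $\Lambda$ with finite coefficients are finite. If $H_j(B\TDiff(X);\Z/2)$ were finite for all $j\leq q$, the Serre spectral sequence would make $H_q(B\mathcal G;\Z/2)$ finite. This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: standard}]
For all large $k$, Lemma~\ref{lem: topology} gives
\[
N\#k(S^2\times S^2)\cong\RP^4\#32\CP^2\#k(S^2\times S^2)\cong\RP^4\#(32+2k)\CP^2.
\]
The second diffeomorphism holds because $\CP^2\#(S^2\times S^2)\cong2\CP^2\#\overline{\CP}^2$, and the orientation of a summand is irrelevant in a non-orientable manifold. So the first assertion follows from Theorem~\ref{thm: main}.

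Suppose that $\pi_i(\Diff(X))$ is finitely generated for all $i\geq1$. Then the universal cover of $B\TDiff(X)$ has finite mod 2 homology in each degree. If the Torelli group were also of type $FP_\infty$, the same would hold for $B\TDiff(X)$. This contradicts the first assertion.
\end{proof}

\section{Proof of the result on $s$-cobordisms}\label{sec: dichotomy}

We use two consequences of surgery theory \cite{Wall}. For $\Z/2$ with the non-trivial orientation character, $L_5=0$ and $L_6=\Z/2$. The groups $\pi_i(G/O)$ for $1\leq i\leq5$ are $0,\Z/2,0,\Z,0$. For a closed non-orientable 4-manifold $Y$ with $\pi_1(Y)=\Z/2$, the groups $H^3(Y)$ and $H^4(Y)$ are finite. Hence the smooth normal invariants of $Y$ and of $(Y\times I,\del)$ form finite sets. This implies:
\begin{itemize}
\item[(a)] Homotopy equivalences from smooth 4-manifolds to $Y$ fall into finitely many classes up to smooth $s$-cobordism over $Y$.
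\item[(b)] The smooth structure set of $Y\times I$ relative to the boundary is finite.
\end{itemize}
A homotopy from the identity to a diffeomorphism of $Y$ defines an element of the structure set in (b). Two diffeomorphisms giving the same element are pseudo-isotopic. So the classes pseudo-isotopic to the identity have finite index among those homotopic to the identity.

\begin{proof}[Proof of Theorem~\ref{thm: dichotomy}]
By (a), there is an infinite set $I$ of indices such that the maps $p_g:N_g\to N_0$, $g\in I$, are smoothly $s$-cobordant over $N_0$. For $g,g'\in I$, write $g\sim g'$ if there is a diffeomorphism $\phi:N_g\to N_{g'}$ with $p_{g'}\circ\phi\simeq p_g$. This is an equivalence relation.

First suppose that there are infinitely many equivalence classes. Fix $a\in I$, set $N'=N_a$, and choose an $s$-cobordism over $N_0$ from $N'$ to each $N_g$. A diffeomorphism relative to $N'$ between those for $g$ and $g'$ restricts to a diffeomorphism showing $g\sim g'$. Hence (i) holds.

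Otherwise some equivalence class $I'$ is infinite. Fix $a\in I'$ and set $N'=N_a$. For $g\in I'$, choose $\phi_g:N'\to N_g$ with $p_g\circ\phi_g\simeq p_a$, and put
\[
f_g=\phi_g^{-1}\circ r_g\circ\phi_g\circ r_a^{-1}.
\]
Since the collapse maps commute with $r$, we have $p_a\circ f_g\simeq p_a$. Thus $f_g$ is homotopic to the identity.

Apply Theorem~\ref{thm: surgery} to the mapping torus of $r$ on $M_g$ and the single loop $\gamma$. It gives $\FSW(\wt r_g,c_g)=1$. The map $\wt\phi_g$ respects our identifications of cohomology, and every $c_g$ is invariant under $\wt r_a$. By additivity,
\[
\FSW(\wt f_g,c_g)=\FSW(\wt r_g,c_g)+\FSW(\wt r_a,c_g)=1+\FSW(\wt r_a,c_g)\quad\text{in }\Z/2.
\]
The last term vanishes for all but finitely many $g$.

Let $H\subset\pi_0(\Diff(N'))$ be the subgroup of classes homotopic to the identity. Its elements act trivially on $H^2(\Omega_a)$, so the integer-valued invariants define a homomorphism
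\[
H\to\bigoplus_{g\in I'}\Z,\qquad f\mapsto\bigl(\FSW(\wt f,c_g)\bigr)_g.
\]
For almost all $g$, the image of $f_g$ has odd $g$-th coordinate. Hence the image of $H$ has infinite rank, and so does the image of any finite-index subgroup. By the consequence of (b) noted above, (ii) holds. In both cases $N'$ has the stated homeomorphism type by Lemma~\ref{lem: topology}.
\end{proof}

\end{document}
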